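\documentclass{epl}

\title{Vortex waves of finite amplitude and the $q=1$ crossover in a rotating superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Vortex waves of finite amplitude}
\institute{}

\def\vs{{\bm v}^s}
\def\vl{{\bm v}^L}
\def\nus{\nu^s}
\def\bxi{{\bm\xi}}
\def\bze{{\bm\zeta}}
\def\bla{{\bm\lambda}}
\def\bn{{\bm n}}
\def\ez{{\bm e}_z}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\i{{\rm i}}
\def\etal{\mbox{\it et al.\ }}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}
\maketitle

\begin{abstract}
Henderson and Barenghi found that short infinitesimal waves on a vortex
lattice in a cylinder become overdamped at $q=\alpha/(1-\alpha')=1$, where
$\alpha$ and $\alpha'$ are the mutual friction coefficients. We prove that
this crossover is exact and that it survives at finite amplitude. In the
linear problem the least ratio of damping rate to frequency is $q$, for every
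axial wavelength and every cross-section. For the nonlinear three-dimensional
Hall--Vinen equations, with vortex tension, we prove that a vortex cluster in
a cylinder is exponentially stable for every $q>0$. During the relaxation of a
small disturbance, any signal which oscillates with mean angular frequency
$\omega$ decays at a rate of at least $q\omega$. The constant $q$ cannot be improved.
\end{abstract}

\section{Introduction}

A quantised vortex line is under tension and carries helical Kelvin waves,
which are damped by mutual friction with the normal fluid. On an isolated line
the damping rate divided by the angular frequency is
\begin{equation}
q=\frac{\alpha}{1-\alpha'},
\end{equation}
where $\alpha$ and $\alpha'$ are the friction coefficients. A wave is said to
propagate if this ratio is less than one, and to be overdamped otherwise. The
number $q$ drew attention when Finne \etal\cite{Finne} found that seed vortices
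in rotating $^3$He-B multiply into a turbulent tangle only below $0.6$ of the
critical temperature, where $q\approx1.3$, almost regardless of the flow velocity.

A rotating sample contains many vortices, whose collective waves obey the
Hall--Vinen equations\cite{HV}. The dispersion law of an unbounded lattice is
classical\cite{Hall,Glab,Sonin}. Henderson and Barenghi\cite{HB} asked whether
$q=1$ is the crossover for all modes of a lattice which fills a cylinder of
radius $a$. They solved their dispersion relation in closed form for azimuthal
wavenumbers $m=0$ and $m\to\infty$, and numerically for selected other $m$.
The damping ratio tended to $q$ at large $ak$, where $k$ is the axial
wavenumber. Their conclusion thus concerns infinitesimal waves in a short, wide,
circular vessel, whereas the experimental cells are long and thin (6~mm by
110~mm in Ref.~\cite{Eltsov}).

Since then, lattice waves have been driven in $^3$He-B\cite{Mak} and visualised
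in $^4$He\cite{Lorin}, and vortex flow in a cylinder has been seen to stay
laminar down to $q\sim10^{-3}$\cite{Eltsov}. For nonlinear two-fluid versions
of the equations, global regularity is known in two dimensions when both fluids
are viscous\cite{JT}, and local analytic solutions exist in three dimensions when
tension is omitted\cite{Jay}. We know of no nonlinear stability theorem for the
three-dimensional rotating state, and of no form of the crossover for motions
which are not normal modes.

The question which we take up is whether $q=1$ marks an exact crossover in the
nonlinear equations themselves, in a vessel of any height. The answer is yes
for all sufficiently small disturbances of a vortex cluster. We first settle the
linear problem, in Eq.~(\ref{linear}). We then prove nonlinear stability,
Eq.~(\ref{stable}), and obtain our main result, the optimal bound~(\ref{main}).

Several of the tools are borrowed. The link between damping and polarisation is
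known for spin waves\cite{KP,Rozsa,SW}. We use the vortex line representation
of Kuznetsov and Ruban\cite{KR}, and the observation of Ebin and
Marsden\cite{EM} that velocity depends smoothly on Lagrangian displacement.
The treatment of a family of equilibria follows Pr\"uss, Simonett and
Zacher\cite{PSZ}, and analyticity in time comes from Angenent's parameter
trick\cite{Ang}. The relation between zeros and decay of a holomorphic function
is classical\cite{Boas}.

\section{The governing equations and the basic states}

Put $\gamma=1-\alpha'$. In the frame rotating with
${\bm\Omega}=\Omega\ez$, with the normal fluid at rest, the equation used in
Ref.~\cite{HB} can be arranged as
\begin{eqnarray}
&&\partial_t\vs=\vl\times\bla+\nabla\Psi,\qquad \nabla\cdot\vs=0,\qquad
\bla=\nabla\times\vs+2{\bm\Omega},\label{HV}\\
&&\vl=\gamma{\bm w}-\alpha\widehat\bla\times{\bm w},\qquad
{\bm w}=\vs+\nus\,\widehat\bla\times(\widehat\bla\cdot\nabla)\widehat\bla .
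\label{vL}
\end{eqnarray}
Here $\vs$ is the superfluid velocity, $\vl$ the velocity of the lines and
$\widehat\bla=\bla/|\bla|$. The force $\vl\times\bla$ is zero where there are no
vortices. We take $\alpha,\gamma,\Omega$ and the tension parameter $\nus$ to be
positive constants.

The vessel has cross-section $D$ and height $h$, and $\vs$ is tangent to its
boundary. The end plates are smooth, so the lines meet them at right angles.
By reflection we work in $\cD=D\times({\bf R}/2h{\bf Z})$, with the horizontal
velocity $\vs_\perp$ even in $z$ and $v^s_z$ odd. The axial wavenumbers are
then multiples of $\pi/h$. We denote by $P$ the orthogonal projection in
$L^2(\cD)$ onto solenoidal fields tangent to the wall; it removes gradients.

In the basic states straight vortices occupy $\cB=B\times({\bf R}/2h{\bf Z})$,
where $\vs=0$ and $\bla=2{\bm\Omega}$. We consider two such states. The
{\it filled lattice} has $B=D$, with $D$ any bounded Lipschitz domain. For the
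{\it cluster}, $D$ and $B$ are the discs $r<a$ and $r<b$, where $0<b<a$.
In the gap $\bla=0$ and $v^s_\phi=\Omega(b^2/r-r)$. The cluster is the state
met in experiments, since even at equilibrium a vortex-free layer lines the
wall\cite{Ruutu}. Our linear results apply to both states and our nonlinear
results to the cluster.

\section{The equations of the perturbations}

We label each line of the cluster by its unperturbed position ${\bm y}\in B$
and displace it horizontally to $\Phi({\bm y},z,t)=({\bm y}+\bxi({\bm y},z,t),z)$,
with $\bxi$ even in $z$. This allows for bending, for changes of vortex density
and for deformation of the edge of the cluster. The vorticity is defined by
\begin{equation}
\int_\cD\bla\cdot{\bm\varphi}=2\Omega\int_\cB{\bm\varphi}(\Phi)\cdot\partial_z\Phi
\label{push}
\end{equation}
for all test fields ${\bm\varphi}$. Displacements are measured in the spaces
$Y_j$, $j=0,1,2$, with norms
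\[
\|\bxi\|_j^2=\sum_{l=0}^j\|\partial_z^l\bxi\|^2_{H^3(\cB)} .
\]
The Sobolev space $H^3(\cB)$ is an algebra and embeds in $C^1$. We allow complex
values, and call a map analytic if it is holomorphic and real for real arguments.

To recover the velocity we need an elliptic estimate. Call a field piecewise
$H^j$ if it is $H^j$ in $\cB$ and in the gap separately. Let ${\bm G}$ be
solenoidal and let $G_0$ have zero mean. Suppose that both are piecewise $H^j$,
with the parities in $z$ of the curl and the divergence of a velocity. Then
\begin{equation}
\nabla\times{\bm W}={\bm G},\qquad\nabla\cdot{\bm W}=G_0,\qquad W_r|_{r=a}=0
\label{divcurl}
\end{equation}
has a unique solution in $H^1(\cD)$ with the parity of a velocity. It is piecewise
$H^{j+1}$ and depends boundedly on the data. For $j=0$ this is Hodge theory on a
solid torus\cite{Schwarz}: every solenoidal field is a curl, and the tangent
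fields with neither curl nor divergence are multiples of $\ez$, which parity
excludes. For $j>0$ we take difference quotients along rotations about the axis
and translations in $z$. These commute with the problem and preserve both pieces.
The radial derivatives in each piece are then read off from the equations, and
interior regularity covers the axis.

Extend $\bxi$ horizontally, by a fixed bounded linear operator, to an $H^3(\cD)$
field which vanishes near the wall. For small real $\bxi\in Y_0$, $\Phi$ is a
diffeomorphism of $\cD$. Let ${\bm W}=(\vs+{\bm\Omega}\times{\bm x})\circ\Phi$.
Pulling back the curl and the divergence by $\Phi$ gives, in Cartesian components,
\begin{equation}
\sum_i\nabla W_i\times\nabla\Phi_i=2\Omega\,1_\cB\,\ez,\qquad
\sum_{(ijl)\ {\rm cyclic}}\nabla W_i\cdot(\nabla\Phi_j\times\nabla\Phi_l)=0,
\label{pull}
\end{equation}
where $1_\cB$ is the indicator function of $\cB$. The first sum is the curl of
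$\sum W_i\nabla\Phi_i$. The second is the divergence of a field which equals
${\bm W}$ near the wall. Hence the left sides define a bounded operator from the
solution space of Eq.~(\ref{divcurl}), with $j=2$, into its data space. This
operator is a polynomial in $\bxi$ and is invertible at $\bxi=0$. A Neumann
series now shows that ${\bm W}$, and with it the velocity at the lines,
\[
{\bm U}(\bxi)=\vs\circ\Phi|_\cB=({\bm W}-{\bm\Omega}\times\Phi)|_\cB\in H^3(\cB),
\]
is analytic in $\bxi$ near $0$ in $Y_0$. Moreover ${\bm U}(0)=0$, and $\vs$ is Lipschitz.

Let $\bxi$ vary with $t$, and put ${\bm V}\circ\Phi=(\partial_t\bxi,0)$.
Differentiating Eq.~(\ref{push}) and integrating by parts in $z$ gives
$\partial_t\bla=\nabla\times({\bm V}\times\bla)$. The difference between
$\partial_t\vs$ and $P({\bm V}\times\bla)$ is therefore tangent to the wall, with
neither curl nor divergence. By parity it vanishes:
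\begin{equation}
\partial_t\vs=P({\bm V}\times\bla).
\label{kin}
\end{equation}
Thus Eq.~(\ref{HV}) holds when ${\bm V}-\vl$ is parallel to $\bla$, that is, when
$\partial_t\bxi=\vl_\perp-v^L_z\bxi_z$. With ${\bm T}=(\bxi_z,1)$ we have
$\widehat\bla={\bm T}/|{\bm T}|$ and
${\bm w}={\bm U}+\nus|{\bm T}|^{-3}{\bm T}\times(\bxi_{zz},0)$.
The exact nonlinear equation is then of the form
\begin{equation}
\partial_t\bxi=F(\bxi)\equiv C_1(\bxi_z)\,{\bm U}(\bxi)+\nus C_2(\bxi_z)\,\bxi_{zz},
\label{exact}
\end{equation}
where the matrices $C_1$ and $C_2$ are analytic near $0$. Writing $J=\ez\times$
and $M=\alpha+\gamma J$, we find $C_1(0){\bm U}=-MJ{\bm U}_\perp$ and $C_2(0)=M$.
By a solution we mean one which is continuous in $Y_1$ and locally square
integrable in time in $Y_2$.

Equation~(\ref{kin}), applied to the path $t\bxi$ at $t=0$, gives
\begin{equation}
2\Omega P(1_\cB\,\bxi\times\ez)={\bm W}'(0)\bxi-(\bxi\cdot\nabla){\bm W}(0).
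\label{deriv}
\end{equation}
This field is piecewise $H^3$, with norm at most $C\|\bxi\|_0$, and on $\cB$ it
equals ${\bm U}'(0)\bxi$. The linearised equation is therefore
\begin{equation}
\partial_t\bxi=-A\bxi,\qquad A=M(-\nus\partial_z^2+2\Omega K),\qquad
K\bxi=J\,[P(1_\cB\,\bxi\times\ez)]_\perp .
\label{lin}
\end{equation}
The operator $K$ is bounded on $Y_0$. On $L^2(\cB)$ it is self-adjoint with
$0\le K\le1$, because $\langle\bxi,K\bxi\rangle=\|P(1_\cB\,\bxi\times\ez)\|^2$.
On fields $\bxi({\bm y})\cos kz$ the operators $K$ and $A$ reduce to $K_k$ and
$A_k=M(\nus k^2+2\Omega K_k)$. A mode proportional to $\exp(\i\sigma t)$
corresponds to the eigenvalue $\Lambda=-\i\sigma$ of $A_k$, so its damping rate is
$\Im\sigma=\Re\Lambda$.

Equation~(\ref{lin}) also governs the filled lattice. Indeed, for a mode of the
linearised Eq.~(\ref{HV}) with $\sigma\ne0$, set $\bxi=\vl_\perp/\i\sigma$. Then
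$\vs=2\Omega P(\bxi\times\ez)$, whose curl gives $\bla_\perp=2\Omega\bxi_z$, and
Eq.~(\ref{vL}) becomes Eq.~(\ref{lin}).

\section{Limiting cases}

Two cases can be solved explicitly. The first serves as a check. In a filled
circular cylinder take radial and azimuthal displacements proportional to the
Bessel function $J_1(\beta r)$, with $J_1(\beta a)=0$. On these,
$\nus k^2+2\Omega K_k$ has the eigenvalues $\eta_1=\nus k^2+2\Omega$ and
$\eta_2=\nus k^2+2\Omega k^2/(k^2+\beta^2)$. Hence
\begin{equation}
\sigma=\frac{\i\alpha}{2}(\eta_1+\eta_2)\pm
\sqrt{\gamma^2\eta_1\eta_2-\frac{\alpha^2}{4}(\eta_1-\eta_2)^2},
\label{axi}
\end{equation}
which is the axisymmetric dispersion law of Refs.~\cite{Glab,HB}.

The second case, needed below, is the cluster with $k=0$. Decompose
\begin{equation}
\bxi=\nabla\psi_1+J\nabla\psi_2+\nabla\psi_3,\qquad
\psi_1=\psi_2=0\ \ {\rm at}\ r=b,\qquad\nabla^2\psi_3=0 .
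\label{hodge}
\end{equation}
The three projections are orthogonal in $L^2(B)$ and bounded in $H^3(B)$. The
field $1_\cB\,\bxi\times\ez$ is solenoidal for the first part and is a gradient
for the second, so $K_0$ equals $1$ and $0$ on them. For
$\psi_3=r^me^{\pm\i m\phi}$, $m\ge1$, we have $\bxi\times\ez=\pm\i\nabla\psi_3$.
With $\varrho=(b/a)^{2m}$, $P$ subtracts from $1_\cB\nabla\psi_3$ the gradient of
the continuous potential
\[
\frac{1+\varrho}{2}\,\psi_3\quad(r<b),\qquad
\frac{\varrho}{2}\,(r^m+a^{2m}r^{-m})\,e^{\pm\i m\phi}\quad(b<r<a).
\]
Thus on harmonic gradients of degree $m$
\begin{equation}
2\Omega K_0=\Omega_m\equiv\Omega\,[1-(b/a)^{2m}],\qquad
\sigma=(\i\alpha\pm\gamma)\,\Omega_m .
\label{edge}
\end{equation}
These are the edge waves of a vortex continuum\cite{CK,Sonin}. Their subspaces
are mutually orthogonal in $H^3(B)$ as well as in $L^2(B)$.

Of the remaining fields, $M\nabla\psi_1$ decays at the rate $2\Omega\alpha$,
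and the space $N$ of fields $J\nabla\psi_2$ is neutral. Let $Z$ consist of the
displacements whose $z$-average has the form $M\nabla\psi_1+\nabla\psi_3$.
It is an invariant complement of $N$. The projection onto $N$ along $Z$ is
$Q\bxi=J\nabla(\psi_2-\psi_1/q)$, computed from the $z$-average, and $QA=0$.

\section{The linear case}

Consider either basic state and any $k$. For $\bxi$ of unit norm in $L^2(B)$ put
\[
\eta=\langle\bxi,(\nus k^2+2\Omega K_k)\bxi\rangle\in[\nus k^2,\nus k^2+2\Omega],
\qquad s=\i\langle\bxi,J\bxi\rangle\in[-1,1].
\]
The number $s$ is the mean degree of circular polarisation. Since
$M^{-1}=(\alpha-\gamma J)/(\alpha^2+\gamma^2)$,
\begin{equation}
\langle\bxi,M^{-1}(A_k-\Lambda)\bxi\rangle
=\eta-\Lambda\,\frac{\alpha+\i\gamma s}{\alpha^2+\gamma^2}.
\label{form}
\end{equation}
Let $\Sigma_k$ be the compact set of numbers
$\eta(\alpha^2+\gamma^2)/(\alpha+\i\gamma s)$, with $\eta$ and $s$ in the above
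intervals. If $\Lambda\notin\Sigma_k$, the form~(\ref{form}) is bounded away from
zero, and $A_k-\Lambda$ is invertible by the Lax--Milgram lemma. So the whole
spectrum lies in $\Sigma_k$. Taking real and imaginary parts, we obtain our
first result.

{\it For both basic states and every $k$, each point of the spectrum satisfies}
\begin{equation}
\Im\sigma\ge q\,|\Re\sigma|,\qquad\Im\sigma\ge\alpha\nus k^2 .
\label{linear}
\end{equation}
{\it A normal mode of polarisation $s$ has $q|\Re\sigma|=|s|\,\Im\sigma$.}

For the cluster, the edge waves~(\ref{edge}) attain the first bound. For the
filled lattice both bounds are attained at every $k\ne0$, whatever the
cross-section. To see this let $\psi=(y_1+\i y_2)^m$ and $\bxi_m=\nabla\psi$, so
that $J\bxi_m=-\i\bxi_m$. Because
$\bxi_m\cos kz=\nabla(\psi\cos kz)+k\psi\sin kz\,\ez$, we have in $L^2(D)$
\[
\|K_k\bxi_m\|\le k\|\psi\|\le\frac{k\sup_D|{\bm y}|}{\sqrt2\,m}\,\|\bxi_m\| .
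\]
Letting $m\to\infty$, and taking complex conjugates, shows that
$\sigma=(\i\alpha\pm\gamma)\nus k^2$ belongs to the spectrum. This proves that the
$m\to\infty$ branch of Ref.~\cite{HB} is the least damped one, and extends it to
all cross-sections.

Individual modes may be overdamped when $q<1$, as Eq.~(\ref{axi}) shows. The
value $q=1$ is exactly where the last propagating part of the spectrum
disappears, with no condition on $ak$.

For the nonlinear problem we need the spectrum of the cluster in $H^3(B)$.
Let $K^*$ equal $1$, $0$ and $1/2$ on the three parts of Eq.~(\ref{hodge}).
By Eq.~(\ref{edge}), $K_0-K^*$ is compact in $H^3(B)$. Next write
\[
P(1_\cB\,\bxi\times\ez\cos kz)=({\bm u}_k\cos kz,\;w_k\sin kz).
\]
The planar field ${\bm u}_k-{\bm u}_0$ is tangent to the wall and has no curl.
Its divergence $-kw_k$ is piecewise $H^3$ by Eq.~(\ref{deriv}). It is therefore
piecewise $H^4$ by Eq.~(\ref{divcurl}), and $K_k-K_0$ is compact too.

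The operator $M(\nus k^2+2\Omega K^*)$ acts as a constant $2\times2$ matrix on
$(\psi_1,\psi_2)$ and as $(\nus k^2+\Omega)M$ on $\nabla\psi_3$. Its spectrum in
$H^3(B)$ consists of at most four eigenvalues. These lie in $\Sigma_k$, because
Eq.~(\ref{form}) applies equally to $K^*$. For $\Lambda\notin\Sigma_k$, then,
$A_k-\Lambda$ is a compact perturbation of an invertible operator on $H^3(B)$.
It is injective, hence invertible. Together with the solution for $k=0$, this
places the $H^3$ spectrum of each Fourier component of $A|_Z$ in the region
\begin{equation}
|\Im\Lambda|\le\frac{\Re\Lambda}{q},\qquad
\Re\Lambda\ge\mu_0\equiv\alpha\min\left(\frac{\nus\pi^2}{h^2},\,\Omega_1\right).
\label{region}
\end{equation}

\section{The nonlinear case}

We solve $\partial_t\bxi=cF(\bxi)$ with a complex parameter $c$, whose purpose
will appear in the next section. The physical problem is $c=1$. Let $c$ range
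over a compact set ${\cal C}$ on which $\Re c-|\Im c|/q\ge\epsilon>0$, and fix
$0<\mu<\epsilon\mu_0$. Constants $C$ below are uniform on ${\cal C}$. Define
\[
|||\bze|||=\sup_{t\ge0}e^{\mu t}\|\bze\|_1
+\Big(\int_0^\infty e^{2\mu t}\|\bze\|_2^2\,dt\Big)^{1/2}.
\]
We first show that the solution in $Z$ of $\partial_t\bze+cA\bze={\bm f}$ obeys
\begin{equation}
|||\bze|||\le C\|\bze(0)\|_1+C\Big(\int_0^\infty e^{2\mu t}\|{\bm f}\|_0^2\,dt\Big)^{1/2}.
\label{maxreg}
\end{equation}
Consider the components with $k>k_0$, and take the $H^3$ inner product of the
equation with $-\bze_{zz}$. Since $\Re[c(\alpha\pm\i\gamma)]\ge\epsilon\alpha$
and $K$ is bounded,
\[
\frac12\frac{d}{dt}\|\bze_z\|_0^2+\epsilon\alpha\nus\|\bze_{zz}\|_0^2
\le(C\|\bze\|_0+\|{\bm f}\|_0)\,\|\bze_{zz}\|_0 .
\]
On these components $k_0^2\|\bze\|_0\le k_0\|\bze_z\|_0\le\|\bze_{zz}\|_0$. For
large $k_0$ the dissipation absorbs both the term with $C$ and the term produced
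by the weight $e^{2\mu t}$, which gives Eq.~(\ref{maxreg}). On the finitely many
remaining components $A$ is bounded and the three norms are equivalent. By
Eq.~(\ref{region}), $\Re(c\Lambda)\ge\epsilon\mu_0$ on the spectrum. Cauchy's
integral then gives $\|e^{-tcA}\|\le Ce^{-\mu't}$ for some $\mu'>\mu$, and
Eq.~(\ref{maxreg}) follows from Young's inequality. Existence follows by summing
the Fourier series. The solution is holomorphic in $c$ in the interior of
${\cal C}$, by a Neumann series, since $A$ is bounded from $Y_2$ to $Y_0$.

Next we deal with the neutral space $N$. If $\bxi$ is independent of $z$ and
${\bm y}\mapsto{\bm y}+\bxi$ is an area-preserving diffeomorphism of $\overline B$,
the lines have merely been relabelled and ${\bm U}=0$. To parametrise these
equilibria consider
\[
\Theta(\bxi)=\Big(\det(1+\nabla\bxi),\ (|{\bm y}+\bxi|^2-b^2)\big|_{r=b}\Big),
\]
which maps $H^3(B)$ analytically into $(H^2(B)/{\rm constants})\times H^{5/2}(\partial B)$.
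Its derivative at zero is $(\nabla\cdot\bxi,\,2b\,\xi_r)$. This is onto, by
solvability of the Neumann problem, and its kernel is $N$. By the implicit function
theorem the zeros of $\Theta$ near $0$ are $E(\bn)=\bn+g(\bn)$, where $\bn\in N$
and $g$ is analytic, with values in $Z$ and $g(0)=g'(0)=0$. For small real $\bn$ the map
${\bm y}+E(\bn)$ is $C^1$ close to the identity and preserves the circle $r=b$.
It is thus a diffeomorphism of the disc, and its constant Jacobian must be one.
Hence ${\bm U}(E(\bn))=0$, and by analyticity this holds for complex $\bn$ also.

Write $\bxi=E(\bn)+\bze$, with $\bn=Q\bxi$ and $\bze\in Z$, and put
$F(\bxi)=-A\bze+R(\bn,\bze)$. The equation becomes
\begin{equation}
\partial_t\bn=c\,QR,\qquad\partial_t\bze+cA\bze=c\,[1-E'(\bn)Q]R .
\label{split}
\end{equation}
By Eq.~(\ref{exact}), $R=R_0(\bn,\bze)+\nus[C_2(\bze_z)-M]\bze_{zz}$. Here $R_0$ is
analytic from $N\times Y_1$ to $Y_0$, vanishes when $\bze=0$, and has zero
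derivative at the origin. Consequently, for two pairs whose $Y_1$ norms are at most
a small number $d$,
\begin{equation}
\|R(\bn,\bze)-R(\tilde\bn,\tilde\bze)\|_0\le Cd\,\|\bze-\tilde\bze\|_2
+C\big(\|\bn-\tilde\bn\|_1+\|\bze-\tilde\bze\|_1\big)\|\tilde\bze\|_2 .
\label{lip}
\end{equation}
The same bound holds for both right sides of Eq.~(\ref{split}), and they vanish
when $\bze=0$.

We iterate Eq.~(\ref{split}), inserting one iterate on the right and solving for
the next with the given initial data. Use the norm $\sup_t\|\bn\|_1+|||\bze|||$.
For $\bze$ we apply Eq.~(\ref{maxreg}), and for $\bn$ the inequality
\[
\int_t^\infty\|R\|_0\,dt'\le\frac{e^{-\mu t}}{\sqrt{2\mu}}
\Big(\int_0^\infty e^{2\mu t'}\|R\|_0^2\,dt'\Big)^{1/2}.
\]
By Eq.~(\ref{lip}) the iteration maps the ball of radius $d$ into that of radius
$C\|\bxi(0)\|_1+Cd^2$, with Lipschitz constant $Cd$. For small $d$ and smaller
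data it is a contraction. Its fixed point has norm at most $C\|\bxi(0)\|_1$, and
$\bn$ tends to a limit $\bn_\infty$ at the rate $\mu$. The same estimates give
uniqueness among all solutions with these data. Indeed, on a short enough time
interval the norm of $\tilde\bze$ in $L^2(Y_2)$ is small, so two solutions which
agree at its start agree throughout it. Taking ${\cal C}=\{1\}$ and
$\bxi_\infty=E(\bn_\infty)$, we have our second result.

{\it For every $q>0$, $0<b<a$, $h>0$ and $0<\mu<\mu_0$ there are $\delta>0$ and $C$
with the following property. If $\|\bxi(0)\|_1<\delta$, the Hall--Vinen equations,
in the form~(\ref{exact}), have a unique solution for all $t\ge0$, and}
\begin{equation}
\|\bxi(t)-\bxi_\infty\|_1\le Ce^{-\mu t}\|\bxi(0)\|_1 ,
\label{stable}
\end{equation}
{\it where $\bxi_\infty$ is a relabelling of the undisturbed cluster.}

The map $\Phi$ remains a diffeomorphism, so the lines never meet one another or
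the side wall.

\section{The crossover at finite amplitude}

A nonlinear motion has no eigenfrequency, so we measure frequency by counting
zeros. Let ${\cal O}$ be any real-analytic function of $\bxi\in Y_1$ near
$\bxi_\infty$. Examples are a component of the position, tilt or velocity
${\bm U}$ of one line at a given height, the centroid of the cluster, and the total
line length. The corresponding {\it signal} is
$S(t)={\cal O}(\bxi(t))-{\cal O}(\bxi_\infty)$. We say that it oscillates with
mean angular frequency $\omega>0$ if it vanishes at times $t_1<t_2<\dots$ with
$t_j/j\to\pi/\omega$. These need not be all its zeros.

The key fact is that solutions continue into a sector of complex time whose
opening is set by $q$. Fix $0<\theta<\arctan q$ and take
${\cal C}=\{1/2\le|c|\le2,\ |\arg c|\le\theta\}$, for which $\epsilon>0$. For data
below some $\delta_\theta$, the preceding section gives solutions $\bxi_c(t)$ of
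norm at most $C_\theta\|\bxi(0)\|_1$. They are holomorphic in $c$, being uniform
limits of holomorphic iterates. For real $c$, uniqueness gives $\bxi_c(t)=\bxi(ct)$.
For each $t>0$, therefore, $\tau\mapsto\bxi_{\tau/t}(t)$ continues $\bxi(\tau)$
to the region $t/2<|\tau|<2t$, $|\arg\tau|<\theta$. Two such continuations agree
on their overlap by the identity theorem. So $\bxi$ is holomorphic in the whole
sector $|\arg\tau|<\theta$, with $\|\bxi\|_1\le C_\theta\|\bxi(0)\|_1$ there.

Although $\delta_\theta$ may shrink as $\theta\to\arctan q$, every solution in
Eq.~(\ref{stable}) eventually meets this condition after relabelling. Put
$\chi({\bm y})={\bm y}+\bxi_\infty({\bm y})$ and
$\bxi^*=(\bxi-\bxi_\infty)\circ\chi^{-1}$. Composition with an $H^3$
diffeomorphism of the disc, or with its inverse, is bounded on $H^l(B)$ for
$l\le3$\cite{EM}, and hence on each $Y_j$. Since $\chi$ preserves area, $\bxi^*$
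describes the same lines and the same vorticity as $\bxi$. It therefore solves
Eq.~(\ref{exact}), and it tends to zero. Restart it at a sufficiently late time.
After this shift of the time origin, which affects neither $\omega$ nor any decay
rate, $S$ is holomorphic and bounded by some $S_0$ in $|\arg t|<\theta$.

With $\rho=\pi/2\theta>1$, the map $t\mapsto t^\rho$ takes this sector onto a
half-plane. Dividing out the zeros one at a time, by Schwarz's lemma, gives for $t>0$
\begin{equation}
\log|S(t)|\le\log S_0-\sum_{t_j>0}I(t_j/t),\qquad
I(x)=\log\frac{1+x^\rho}{|1-x^\rho|}\ge0 .
\label{blaschke}
\end{equation}
As $t\to\infty$, the measures which put mass $1/t$ at each point $t_j/t$ converge,
on compact subsets of $(0,\infty)$, to $(\omega/\pi)\,dx$. The function $I$ is an
increasing limit of continuous functions with compact support. Hence
\[
\liminf_{t\to\infty}\frac1t\sum_jI(t_j/t)\ge\frac\omega\pi\int_0^\infty I(x)\,dx .
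\]
Expanding $I$ in powers of $x^\rho$ for $x<1$ and of $x^{-\rho}$ for $x>1$, and
using the partial fractions of the tangent, we find
\[
\int_0^\infty I\,dx=\sum_{l\ {\rm odd}}\frac2l\Big(\frac1{\rho l+1}+\frac1{\rho l-1}\Big)
=\sum_{l\ {\rm odd}}\frac{4\rho}{\rho^2l^2-1}=\pi\tan\theta .
\]
So $S$ decays at a rate of at least $\omega\tan\theta$. Letting
$\theta\to\arctan q$ gives our main result.

{\it For every solution described by Eq.~(\ref{stable}), every signal which
oscillates with mean angular frequency $\omega$ satisfies}
\begin{equation}
\limsup_{t\to\infty}\frac{\log|S(t)|}{t}\le-q\,\omega .
\label{main}
\end{equation}

The constant is optimal for every $q$ and every cluster. Shift the cluster
sideways, $\bxi(0)=d\,{\bm e}_x$, with $d$ small. The solution stays independent of
$z$, so only $k=0$ enters Eq.~(\ref{region}) and we may choose
$\alpha\Omega_1/2<\mu<\alpha\Omega_1$. The mean displacement $\overline\bxi$
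equals the mean of $\bxi^*$, since $\chi$ preserves area. Constant fields are
eigenvectors of the self-adjoint operator $2\Omega K$ with eigenvalue $\Omega_1$,
and $F(\bxi^*)+A\bxi^*$ is quadratic in $\bxi^*$. Thus
\[
\frac{d\overline\bxi}{dt}=-\Omega_1M\overline\bxi+O(d^2e^{-2\mu t}).
\]
Because $2\mu>\alpha\Omega_1$, the vector $e^{t\Omega_1M}\overline\bxi$ converges to
$d\,{\bm e}_x+O(d^2)\ne0$. The $x$ coordinate of the centroid is therefore
\begin{equation}
S(t)=S_1e^{-\alpha\Omega_1t}\,[\cos(\gamma\Omega_1t+\phi_0)+o(1)],\qquad S_1\ne0 .
\end{equation}
This signal has $\omega=\gamma\Omega_1$, and equality holds in Eq.~(\ref{main}).

\section{Conclusion}

We have shown that $q$ is the exact least ratio of damping rate to frequency for
a rotating vortex array. In the linear theory this holds for a lattice in any
cross-section and at any axial wavelength. For a cluster in a cylinder of any
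height it holds in the nonlinear equations, for every signal produced by a small
three-dimensional disturbance. If $q\ge1$ all such signals decay at least as fast
as they oscillate. If $q<1$ some oscillate faster than they decay.

The cluster is nonlinearly stable on both sides of $q=1$, so the crossover changes
the manner in which it relaxes and does not by itself produce reconnections. This
is consistent with the persistence of laminar flow at small $q$\cite{Eltsov}.
Our results do not explain the transition of Finne {\it et al.}, whose loops were
injected into a large counterflow, far from the basic state. The threshold $\delta$
depends on the parameters and we have not estimated it. We have also assumed a
clamped normal fluid, a constant tension parameter and smooth end plates. The
nonlinear problem for a lattice which touches the side wall would need a law for
the entry of vortices, and is not treated here.

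\end{document}
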